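# The rate of objectivity: a two-sided approach theorem and the exact exponent for Spectrum Broadcast Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectrum Broadcast Structures (SBS) are the states in which a quantum system is exactly objective. This work gives a quantitative form of the generalized SBS theorem. For an arbitrary state, the trace distance to SBS is shown to be equivalent to a coherence term plus a sum of pairwise semidefinite programs, with constants independent of the environment dimensions. The exact exponent with which growing macrofractions approach SBS is then derived, for arbitrary correlations between the observed fragments. For independent fragments it is governed by $\inf_s\|\varrho^s\sigma^{1-s}\|_1$, which in general is neither the fidelity nor the quantum Chernoff coefficient. As a byproduct, the fidelity bound used in the SBS literature is proved for mixed environments, with its original constant for a central qubit and within a factor of two in general.

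## I. Introduction

A classical limit of quantum theory has to explain why observers who look at different pieces of the environment find the same properties of a system and leave them intact [1]. The version of this requirement used here comes from [2, 3].

**Definition 1 (Objectivity).** The pointer state of a system is objective if independent observers can each read it, all obtain the value found by a direct measurement, and the joint state is unchanged once the results are forgotten.

Consider a system $S$ with a pointer basis $|1\rangle,\dots,|d\rangle$ and observed fragments $E_1,\dots,E_N$. For an operator $A$ on the fragments, $A^k=\mathrm{Tr}_{\hat k}A$ denotes its reduction to $E_k$. Korbicz's generalized SBS theorem [3] says that Definition 1 holds exactly for the states

$$\sum_i|i\rangle\langle i|\otimes B_i,\qquad B_i\ge0,\qquad B_i^kB_j^k=0\ \text{ for all }k\text{ and } i\ne j. \tag{1}$$

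I will call them SBS states. The original SBS of [2] also require strong independence, meaning that each $B_i$ is a product. Equivalent entropic conditions were found in [4].

Realistic states only approach the form (1). The standard tool for measuring the approach is the bound of Mironowicz, Korbicz and Horodecki [5], stated for pure dephasing by independent environments:

$$\text{trace distance to SBS}\ \le\ \sum_{i\neq j}|c_{ij}\Gamma_{ij}|+\sum_k\sum_{i\ne j}\sqrt{p_ip_j}\,F(\varrho_i^k,\varrho_j^k). \tag{2}$$

Here $c_{ij}$ is the initial density matrix of $S$, $p_i=c_{ii}$, and $\Gamma_{ij}$ are the decoherence factors. The $\varrho_i^k$ are the conditional states of the fragments and $F(\varrho,\sigma)=\|\varrho^{1/2}\sigma^{1/2}\|_1$.

This bound leaves three things open. First, Acevedo, Wehr and Korbicz [6] pointed out that it remains unproven, and gave a substitute for pure environments in terms of Gram determinants. Second, it assumes strong independence, which (1) does not. Third, it is one-sided, so it does not determine the true rate.

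Other results do not settle these points. Gu [7] recently obtained two-sided bounds in terms of the disturbance and disagreement of a *prescribed* readout, which leaves the problem of finding the best readout. Touil et al. [8] studied the proximity of pure states to branching states under entropic assumptions. Combining the quantum Chernoff bound [9–11] with gentle measurement costs a square root, which halves the exponent.

In what follows I address all three points. Section II introduces a measure of overlap, and Section III converts it into projective measurements. Section IV proves a two-sided approach theorem for arbitrary states (Theorem 4). Section V gives multiplicative bounds, including (2), and Section VI derives the exact exponent (Theorem 6). Section VII applies the results to the spin-spin model. All spaces are finite-dimensional unless stated otherwise.

## II. Distance to SBS and the overlap of records

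Let $\varrho$ be any state of $SE_1\cdots E_N$. Denote by $\Delta(\varrho)$ the minimum of $\frac12\|\varrho-\sigma\|_1$ over the states $\sigma$ of the form (1). The pointer basis is fixed for now, and will be freed in Section VI. Put

$$A_i=\langle i|\varrho|i\rangle,\qquad \varrho_{\rm diag}=\sum_i|i\rangle\langle i|\otimes A_i,\qquad \gamma=\tfrac12\|\varrho-\varrho_{\rm diag}\|_1 .$$

Any subnormalized $\tilde\sigma$ of the form (1) lies below some SBS state $\sigma$. Since $\frac12\|\varrho-\sigma\|_1=\mathrm{Tr}(\varrho-\sigma)_+$, it follows that

$$\Delta(\varrho)\le \mathrm{Tr}(\varrho-\tilde\sigma)_+ . \tag{3}$$

The distance $\Delta$ measures the failure of Definition 1 (cf. [7]). For each $k$ take mutually orthogonal projectors $P_1^k,\dots,P_d^k$ on $E_k$. Let $M_i=|i\rangle\langle i|\otimes P_i^1\otimes\cdots\otimes P_i^N$ and define

$$\mathcal D(\varrho)=\min_{\{P_i^k\}}\Big\|\varrho-\sum_iM_i\varrho M_i\Big\|_1 .$$

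Only unanimous outcomes are kept, so $\mathcal D$ counts both disagreement and disturbance. The map $\varrho\mapsto\sum_i M_i\varrho M_i$ contracts the trace norm, and for suitable projectors it fixes the nearest SBS state. Together with (3) this gives

$$\Delta\le\mathcal D\le4\Delta. \tag{4}$$

Both quantities involve non-convex optimizations over the measurements of all the observers. The aim is to replace them by the following convex, pairwise one. Operators on $E_k$ are extended by the identity to the other fragments.

**Definition 2 (Overlap).** For $A,B\ge0$ on $E_1\cdots E_N$,

$$\kappa_k(A,B)=\min_W\big(\|AW\|_1+\|(1-W)B\|_1\big), \tag{5}$$

where $W$ runs over all operators on $E_k$, not necessarily Hermitian.

This is a semidefinite program, and a $K$-functional in the language of interpolation theory [14]. It vanishes iff $A^kB^k=0$. Indeed, $AW=0$ and $WB=B$ give $A^kB^k=A^kWB^k=0$, and for the converse one takes $W$ to be the support projector of $B^k$.

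Formula (5) is the distance from $(0,B)$ to the subspace of pairs $(-AW,WB)$. The Hahn–Banach theorem therefore gives

$$\kappa_k(A,B)=\max\big\{|\mathrm{Tr}\,Y|:\ Y=\mathrm{Tr}_{\hat k}(UA)=\mathrm{Tr}_{\hat k}(BV),\ \|U\|,\|V\|\le1\big\}. \tag{6}$$

Tensor products of feasible points are feasible, so

$$\kappa_k(A\otimes A',B\otimes B')\ge\kappa_k(A,B)\,\kappa_k(A',B'). \tag{7}$$

## III. From pairwise overlaps to projective measurements

The minimizers in (5) differ from pair to pair and are not measurements. They have to be turned into a single projective measurement on $E_k$. I do this first for error probabilities and then for trace norms.

**Error probabilities.** Let $G_1,\dots,G_d\ge0$ act on a $D$-dimensional space, and let $W_{ij}+W_{ji}^\dagger=1$ for $i\ne j$. I claim that there are mutually orthogonal projectors with

$$\sum_i\mathrm{Tr}\,G_i(1-P_i)\le8\sum_{i\ne j}\mathrm{Tr}\,G_iW_{ij}W_{ij}^\dagger. \tag{8}$$

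Pairwise bounds of this type for generalized measurements are due to Cheng and Liu [11], following Li [10]; see also [12]. Projectors are needed here, so I give a direct proof. It uses the ordering of eigenvectors from [10, 11] and a quadratically weighted measurement [13].

List the positive eigenvalues of all the $G_i$ together as $\lambda_1\ge\dots\ge\lambda_M$. Let $v_m$ be the corresponding unit eigenvectors, chosen orthonormal within each $G_i$. Put

$$h=\sum_{l<m}\frac{\lambda_l\lambda_m}{\lambda_l+\lambda_m}|\langle v_l|v_m\rangle|^2 .$$

If $v_l$ comes from $G_i$ and $v_m$ from $G_j$ with $j\neq i$, then

$$\langle v_l|v_m\rangle=\langle v_l|W_{ij}|v_m\rangle+\overline{\langle v_m|W_{ji}|v_l\rangle}.$$

The inequality $\frac{\lambda\lambda'}{\lambda+\lambda'}|x+x'|^2\le\lambda|x|^2+\lambda'|x'|^2$ and Bessel's inequality now give

$$h\le\sum_{i\ne j}\mathrm{Tr}\,G_iW_{ij}W_{ij}^\dagger. \tag{9}$$

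Let $r=\min(M,D)$, let $V$ be the matrix with columns $v_1,\dots,v_r$, and let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$. Take a polar decomposition $V\Lambda=UR$, where $R\ge0$ and $U$ has orthonormal columns $e_m$. Define $P_i$ as the projector onto those $e_m$ for which $v_m$ comes from $G_i$. Since $\lambda_m\langle e_m|v_m\rangle=R_{mm}$, and $1-u^2\le2(1-u)$, we have

$$\sum_i\mathrm{Tr}\,G_i(1-P_i)\le y+\sum_{m>D}\lambda_m,\qquad y=2\,\mathrm{Tr}(\Lambda-R). \tag{10}$$

To bound $y$, put $Z=R-\Lambda$ and $O=V^\dagger V-1$. The identity $R^2=\Lambda V^\dagger V\Lambda$ becomes

$$\Lambda Z+Z\Lambda+Z^2=\Lambda O\Lambda. \tag{11}$$

The diagonal of $O$ vanishes, so the diagonal of (11) gives

$$y=\mathrm{Tr}\,\Lambda^{-1}Z^2=\sum_{l,m}\frac{\lambda_l+\lambda_m}{2\lambda_l\lambda_m}|Z_{lm}|^2 .$$

Multiplying (11) by $\Lambda^{-1}Z\Lambda^{-1}$ and taking the trace gives

$$2y+\mathrm{Tr}(Z^2\Lambda^{-1}Z\Lambda^{-1})=\mathrm{Tr}\,OZ .$$

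The second term is at least $-y$, because $Z\ge-\Lambda$. By the Cauchy–Schwarz inequality, $\mathrm{Tr}\,OZ\le\sqrt{4h}\sqrt y$. Hence $y\le4h$.

For the remaining term in (10), let $D<q\le M$. The Gram matrix of $v_1,\dots,v_q$ has at least $q-D$ zero eigenvalues. Its squared Hilbert–Schmidt distance from the identity therefore satisfies

$$q-D\le2\sum_{l<m\le q}|\langle v_l|v_m\rangle|^2 .$$

Multiply by $\lambda_q-\lambda_{q+1}$, with $\lambda_{M+1}=0$, and sum over $q$. This gives

$$\sum_{m>D}\lambda_m\le2\sum_{l<m}\lambda_m|\langle v_l|v_m\rangle|^2\le4h.$$

With (9) and (10), this proves (8).

For $d=2$ the constant 8 can be replaced by 2. Indeed, Cheng and Liu [11] proved that the minimal error for two positive operators is at most $2h$, and this minimum is attained by the projective Helstrom measurement.

**Trace norms.** Applying (8) to the reduced operators $A_i^k$ would lose a square root. The main step is to apply it to reweighted operators instead.

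Fix $k$. For $i<j$ let $W_{ij}$ be optimal for $\kappa_k(A_i,A_j)$, and put $W_{ji}=1-W_{ij}^\dagger$. Define

$$\tau_{ij}=(A_iW_{ij}W_{ij}^\dagger A_i)^{1/2},\qquad \mathcal K_k=\sum_{i\ne j}\mathrm{Tr}\,\tau_{ij}=\sum_{i<j}\kappa_k(A_i,A_j).$$

For $\eta>0$ let

$$\tau_i=\eta 1+\sum_{j\ne i}\tau_{ij},\qquad G_i=\mathrm{Tr}_{\hat k}\big(A_i\tau_i^{-1}A_i\big).$$

From $\tau_{ij}\le\tau_i$ we get $\tau_{ij}^{1/2}\tau_i^{-1}\tau_{ij}^{1/2}\le1$, and so

$$\mathrm{Tr}\,G_iW_{ij}W_{ij}^\dagger=\mathrm{Tr}\,\tau_i^{-1}\tau_{ij}^2\le\mathrm{Tr}\,\tau_{ij}.$$

Thus (8) provides projectors on $E_k$ with $\sum_i\mathrm{Tr}\,G_i(1-P_i)\le8\mathcal K_k$. By Hölder's inequality,

$$\|(1-P_i)A_i\|_1\le\|(1-P_i)A_i\tau_i^{-1/2}\|_2\,\|\tau_i^{1/2}\|_2=\sqrt{\mathrm{Tr}\,G_i(1-P_i)}\,\sqrt{\mathrm{Tr}\,\tau_i}.$$

Sum over $i$ using Cauchy–Schwarz, and let $\eta\to0$. The set of families of mutually orthogonal projectors is compact, so we obtain:

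**Lemma 3 (Rounding).** For each $k$ there are mutually orthogonal projectors $P_i^k$ on $E_k$ such that

$$\sum_i\|(1-P_i^k)A_i\|_1\le2\sqrt2\sum_{i<j}\kappa_k(A_i,A_j).$$

For $d=2$ the constant can be taken to be $\sqrt2$.

## IV. The approach theorem

Take the projectors of Lemma 3 and let $\Pi_i=P_i^1\otimes\cdots\otimes P_i^N$. Since $1-\Pi_i=\sum_kP_i^1\cdots P_i^{k-1}(1-P_i^k)$, we have

$$\sum_i\|(1-\Pi_i)A_i\|_1\le2\sqrt2\,\mathcal K,\qquad \mathcal K=\sum_k\sum_{i<j}\kappa_k(A_i,A_j). \tag{12}$$

Next, let $A\ge0$, let $\Pi$ be a projector with complement $\bar\Pi$, and let $0\le T\le1$. Then

$$\mathrm{Tr}\,T(A-\Pi A\Pi)=\mathrm{Re}\,\mathrm{Tr}\big[(\bar\Pi T\bar\Pi+2\Pi T\bar\Pi)\,\bar\Pi A\big].$$

The operators $\bar\Pi T\bar\Pi$ and $2\Pi T\bar\Pi=\Pi(2T-1)\bar\Pi$ are contractions with orthogonal ranges, so their sum has norm at most $\sqrt2$. Maximizing over $T$ gives

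$$\mathrm{Tr}(A-\Pi A\Pi)_+\le\sqrt2\,\|\bar\Pi A\|_1 .$$

Now apply (3) to $\varrho_{\rm diag}$, with $\tilde\sigma=\sum_i|i\rangle\langle i|\otimes\Pi_iA_i\Pi_i$. By (12), $\Delta(\varrho_{\rm diag})\le4\mathcal K$, and hence $\Delta(\varrho)\le\gamma+4\mathcal K$. If the $A_i$ are products, so are the $\Pi_iA_i\Pi_i$, and the approximating state is strongly independent.

For the opposite direction, let $\sum_i|i\rangle\langle i|\otimes B_i$ be the nearest SBS state. Dephasing in the pointer basis fixes it and contracts the trace norm. Therefore

$$\gamma\le2\Delta,\qquad \sum_i\|A_i-B_i\|_1\le2\Delta .$$

Let $1-W$ project onto the support of $B_i^k$. Then $B_iW=0$ and $(1-W)B_j=0$, which gives

$$\kappa_k(A_i,A_j)\le\|A_i-B_i\|_1+\|A_j-B_j\|_1\le2\Delta .$$

Summing the first of these inequalities over pairs and fragments yields $\mathcal K\le2N(d-1)\Delta$. This completes the proof of the first main result.

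**Theorem 4 (Quantitative SBS theorem).** Every state $\varrho$ of $SE_1\cdots E_N$ satisfies

$$\tfrac12\max\Big\{\gamma,\ \max_{k,\,i<j}\kappa_k(A_i,A_j)\Big\}\ \le\ \Delta(\varrho)\ \le\ \gamma+C\mathcal K\ \le\ \big(2+8N(d-1)\big)\Delta(\varrho), \tag{13}$$

with $C=4$ in general and $C=2$ for $d=2$. The operational defect $\mathcal D$ lies between $\Delta$ and $4\Delta$.

Nothing is assumed about the dynamics or about the correlations between fragments. When the quantities in (13) vanish, the statement reduces to the generalized SBS theorem of [3].

## V. Multiplicative bounds and the role of fidelity

For large macrofractions one needs a version of $\kappa_k$ that factorizes. It is supplied by Calderón's complex interpolation [14].

Fix $k$ and two states $\varrho,\sigma$ of $E_1\cdots E_N$. Let $a=\varrho^k$ and $b=\sigma^k$, with support projectors $P_a$ and $P_b$. Powers of $a$ and $b$ are taken on their supports. For operators $X$ on $E_k$ write

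$$\alpha(X)=\|\varrho X\|_1,\qquad\beta(X)=\|X\sigma\|_1,\qquad K(t)=\kappa_k(\varrho,t\sigma)\le\min(1,t).$$

Both $\alpha$ and $\beta$ are norms on $\mathcal X=\{X:X=P_aXP_b\}$, and neither increases under $X\mapsto P_aXP_b$. For $0<s<1$, the interpolation norm on $\mathcal X$ is

$$\|X\|_{[s]}=\inf_{f(s)=X}\max\Big\{\sup_{y\in\mathbb R}\alpha(f(1+iy)),\ \sup_{y\in\mathbb R}\beta(f(iy))\Big\}.$$

Here $f$ is $\mathcal X$-valued, bounded and continuous on $0\le\mathrm{Re}\,z\le1$, and analytic inside. Taking $f(z)=c^{z-s}X$ with the best $c>0$ shows that $\|X\|_{[s]}\le\alpha(X)^s\beta(X)^{1-s}$. Define

$$Q_s^k(\varrho,\sigma)=\|P_aP_b\|_{[s]}, \tag{14}$$

abbreviated to $Q_s$. Three properties will be used.

**(i) Comparison with the overlap.** For all $t>0$,

$$t^{s-1}K(t)\le Q_s\le3\sum_{m\in\mathbb Z}2^{m(s-1)}K(2^m). \tag{15}$$

This is the usual comparison of real and complex interpolation [14]. I include the proof because the constants must not depend on the dimension.

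Let $Y$ be optimal in (6) for $K(t)$. Then $Y=P_bYP_a$ and $|\mathrm{Tr}\,YX|\le\min\{\alpha(X),t\beta(X)\}$. If $f(s)=P_aP_b$, the function $\mathrm{Tr}\,Yf(z)$ equals $\mathrm{Tr}\,Y$ at $z=s$. The three-lines theorem gives the left inequality.

For the right one, let $W_m$ be optimal for $K(2^m)$ and put $X_m=P_a(W_{m+1}-W_m)P_b$. Since $K(2t)\le2K(t)$,

$$\alpha(X_m)\le3K(2^m),\qquad\beta(X_m)\le2\cdot2^{-m}K(2^m).$$

Thus $\|X_m\|_{[s]}\le3\cdot2^{m(s-1)}K(2^m)$. For $m\ge0$, the bound $K(t)\le\min(1,t)$ gives

$$\alpha(W_{-m})\le2^{-m},\quad \beta(W_{-m})\le2,\qquad \alpha(1-W_m)\le2,\quad\beta(1-W_m)\le2^{-m}.$$

The boundary terms of the telescoping series therefore vanish in $\|\cdot\|_{[s]}$, and $\sum_mX_m=P_aP_b$. The triangle inequality finishes the proof.

**(ii) Multiplicativity.** We have

$$Q_s(\varrho\otimes\varrho',\sigma\otimes\sigma')=Q_s(\varrho,\sigma)\,Q_s(\varrho',\sigma').$$

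Tensor products of the functions $f$ give "$\le$". For "$\ge$" I use Calderón's duality theorem [14, Cor. 4.5.2]. In finite dimension it says that the dual of $\|\cdot\|_{[s]}$ is, isometrically, the interpolation norm built from the dual norms $\alpha^*$ and $\beta^*$.

Hence $Q_s=\sup|\mathrm{Tr}\,g(s)|$, where $g$ runs over bounded analytic functions with $g=P_bgP_a$, $\alpha^*(g(1+iy))\le1$ and $\beta^*(g(iy))\le1$. By Hahn–Banach, the last two conditions mean that the boundary values have the forms $\mathrm{Tr}_{\hat k}(U\varrho)$ and $\mathrm{Tr}_{\hat k}(\sigma V)$ with contractions $U,V$. These conditions survive tensor products, which proves the claim.

**(iii) Closed forms.** We have

$$\|a^sb^{1-s}\|_1\ \le\ Q_s\ \le\ \big(\mathrm{Tr}\,a^sb^{1-s}\big)^{1/2}. \tag{16}$$

The left side is attained if $E_k$ is uncorrelated with the other fragments in both states. The right side is attained if both states are pure.

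Indeed, contractivity of the partial trace and Hölder's inequality give

$$\|aX\|_1\le\alpha(X)\le\|a^{1/2}X\|_2,\qquad \|Xb\|_1\le\beta(X)\le\|Xb^{1/2}\|_2,$$

with equalities in the two stated cases. It remains to evaluate (14) for the two extreme pairs of norms.

For the pair $\|aX\|_1,\|Xb\|_1$, the function $f(z)=a^{s-z}b^{z-s}$ has both boundary norms equal to $\|a^sb^{1-s}\|_1$. No admissible $f$ does better, by the three-lines theorem applied to $a^zf(z)b^{1-z}$. The same argument with $a^{1/2}$, $b^{1/2}$ and the Hilbert–Schmidt norm gives $\|a^{s/2}b^{(1-s)/2}\|_2$, which is the right side of (16).

Now return to pure dephasing by independent environments. There $A_i=p_i\bigotimes_k\varrho_i^k$, and the off-diagonal blocks of the state have trace norms $|c_{ij}\Gamma_{ij}|$. The left inequality of (15) gives $\kappa_k(p\varrho,p'\sigma)\le p^sp'^{\,1-s}Q_s$. Theorem 4 and (iii) then imply:

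**Corollary 5.** For pure dephasing by independent environments, the trace distance to the strongly independent SBS states is at most

$$\frac12\sum_{i\ne j}|c_{ij}\Gamma_{ij}|+C\sum_k\sum_{i<j}\inf_{0<s<1}p_i^sp_j^{1-s}\big\|(\varrho_i^k)^s(\varrho_j^k)^{1-s}\big\|_1, \tag{17}$$

with $C=4$ in general and $C=2$ for $d=2$.

Choosing $s=1/2$ proves (2) for a central qubit. For any $d$ it proves (2) with the fidelity term doubled.

Corollary 5 also holds for separable, infinite-dimensional fragments. Truncate each $\varrho_i^k$ to its $r$ largest eigenvalues and normalize. Each norm in (17) grows by at most a factor $1+o(1)$, and the truncated diagonal part converges in trace norm as $r\to\infty$.

## VI. The exact exponent

Let the environment consist of $n$ identical, independent cells. Each cell has $N$ observed parts and an unobserved part. Observer $k$ holds the $k$-th part of every cell. A cell starts in a state $\varrho_0$ and evolves by a unitary $U_i$ when the system is in $|i\rangle$. Both $\varrho_0$ and $U_i$ are arbitrary and may entangle the parts of the cell. The observed state is

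$$\varrho^{(n)}=\sum_{i,j}c_{ij}|i\rangle\langle j|\otimes R_{ij}^{\otimes n},\qquad R_{ij}=\mathrm{Tr}_{\rm unobs}\,U_i\varrho_0U_j^\dagger. \tag{18}$$

Write $\varrho_i=R_{ii}$, and assume that all $p_i=c_{ii}$ are positive.

**Decay of the overlap.** Fix $k$ and two conditional states $\varrho,\sigma$, and let $K_n(t)=\kappa_k(\varrho^{\otimes n},t\sigma^{\otimes n})$. I will show that

$$\lim_{n\to\infty}K_n(1)^{1/n}=\inf_{0<s<1}Q_s^k(\varrho,\sigma). \tag{19}$$

If $P_aP_b=0$, both sides vanish, so assume otherwise. By (7) and Fekete's lemma, the limit

$$\phi(u)=\lim_n\tfrac1n\ln K_n(e^{nu})=\sup_n\tfrac1n\ln K_n(e^{nu})$$

exists and is finite. Inequality (7) also makes $\phi$ midpoint concave. Since $K_n(t)$ is nondecreasing and $K_n(t)/t$ is nonincreasing, $\phi$ is continuous, with slopes in $[0,1]$.

Thus $\phi$ is concave and has a supergradient $\theta_0\in[0,1]$ at $u=0$. It follows that

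$$K_n(t)\le e^{n\phi(0)}t^{\theta_0}\qquad\text{for all }n\text{ and }t>0 .$$

Take $0<\eta<1/2$ and put $\theta=(1-2\eta)\theta_0+\eta$, which lies in $(0,1)$. Combine the last bound with $K_n(t)\le\min(1,t)$, using geometric weights $1-2\eta$ and $2\eta$. This gives

$$t^{-\theta}K_n(t)\le e^{(1-2\eta)n\phi(0)}\min(t,1/t)^\eta .$$

By (15) and multiplicativity,

$$Q_{1-\theta}^{\,n}\le3e^{(1-2\eta)n\phi(0)}\sum_{m\in\mathbb Z}2^{-\eta|m|}.$$

Letting $n\to\infty$ and then $\eta\to0$ yields $\inf_sQ_s\le e^{\phi(0)}$. Conversely, (15) gives $K_n(1)\le Q_s^{\,n}$ for every $s$. This proves (19).

The overlap $\kappa_k(p_i\varrho_i^{\otimes n},p_j\varrho_j^{\otimes n})$ lies between $\min(p_i,p_j)K_n(1)$ and $K_n(1)$. The coherence $\gamma$ lies between half the maximum and half the sum of the numbers $|c_{ij}|\,\|R_{ij}\|_1^n$, $i\ne j$. By Theorem 4, $\Delta(\varrho^{(n)})$ therefore has the exact exponent

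$$\xi=-\ln\max\Big\{\max_{i\ne j,\ c_{ij}\ne0}\|R_{ij}\|_1,\ \ \max_{k,\ i<j}\ \inf_{0<s<1}Q_s^k(\varrho_i,\varrho_j)\Big\}. \tag{20}$$

**Freeing the pointer basis.** An SBS state in a slightly rotated basis could in principle be much closer. I now exclude this when $\xi>0$.

Let $\varepsilon=\Delta(\varrho^{(n)})$, which tends to zero. Let $\delta\le\varepsilon$ be the distance to SBS states in arbitrary bases. Denote the respective nearest states by

$$\sigma=\sum_i|i\rangle\langle i|\otimes C_i,\qquad \sigma'=\sum_l|l'\rangle\langle l'|\otimes B_l .$$

The constants implicit below depend only on $d$ and the $p_i$, and operator errors are measured in trace norm.

Let $\Pi_i$ project onto the support of $C_i$. Then $\mathrm{Tr}_E(\Pi_i\sigma)=(p_i+O(\varepsilon))|i\rangle\langle i|$, while $\mathrm{Tr}_E(\Pi_i\sigma')$ is diagonal in the primed basis. These two operators differ by $O(\varepsilon)$. Hence $\langle l'|i\rangle\langle i|m'\rangle=O(\varepsilon)$ for $l\ne m$.

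For each $i$, some $|\langle i|l'\rangle|$ is at least $d^{-1/2}$, so all the others are $O(\varepsilon)$. After relabeling and a choice of phases, the unitary matrix $u_{il}=\langle i|l'\rangle$ satisfies

$$u_{ii}=1+O(\varepsilon^2),\qquad u_{ij}=O(\varepsilon),\qquad u_{ij}+\bar u_{ji}=O(\varepsilon^2)\qquad(i\ne j).$$

Compare the blocks $\langle i|\sigma'|j\rangle=\sum_lu_{il}\bar u_{jl}B_l$ with those of (18). With $\zeta=\delta+\varepsilon^2$ and $A_i=p_i\varrho_i^{\otimes n}$, we find

$$B_i=A_i+O(\zeta),\qquad c_{ij}R_{ij}^{\otimes n}=u_{ij}(A_j-A_i)+O(\zeta)\quad(i\neq j). \tag{21}$$

Since $\xi>0$, we have $\varrho_i\ne\varrho_j$. Split the cells into two halves. On each half perform a binary measurement that distinguishes the tensor powers of $\varrho_i$ and $\varrho_j$ with error $o(1)$. Taking traces against the four product outcomes maps operators to $2\times2$ matrices, contractively from the trace norm to the entrywise $\ell_1$ norm.

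Under this map, the product operator $R_{ij}^{\otimes n}$ becomes a matrix of rank at most one. The operator $A_j-A_i$ becomes $\mathrm{diag}(-p_i,p_j)+o(1)$, whose smaller singular value is bounded away from zero. So (21) forces $u_{ij}=O(\zeta)$.

Consequently $\sigma'$ is within $O(\zeta)$ of $\sum_i|i\rangle\langle i|\otimes B_i$, which is an SBS state in the original basis. Thus $\varepsilon=O(\delta+\varepsilon^2)$, and $\varepsilon=O(\delta)$ for large $n$. We have arrived at the second main result.

**Theorem 6 (SBS exponent).** For the states (18),

$$\lim_{n\to\infty}-\frac1n\ln\Delta(\varrho^{(n)})=\lim_{n\to\infty}-\frac1n\ln\mathcal D(\varrho^{(n)})=\xi,$$

with $\xi$ given by the single-cell formula (20). If $\xi>0$, the distance to SBS states in arbitrary pointer bases has the same exponent. If the $\varrho_i$ are products over the observers, then

$$Q_s^k(\varrho_i,\varrho_j)=\big\|(\varrho_i^k)^s(\varrho_j^k)^{1-s}\big\|_1,$$

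and the same exponent holds for strongly independent SBS states.

Let us compare this with the known rates, for one pair of reduced states $a,b$. Put

$$\xi_*=-\ln\inf_s\|a^sb^{1-s}\|_1,\qquad \xi_C=-\ln\inf_s\mathrm{Tr}\,a^sb^{1-s}.$$

The first is built from the $\alpha$-$z$ Rényi quantity [15] at $z=1/2$. The second is the quantum Chernoff exponent [9], which governs the probability of misreading the record and is used to estimate redundancy in quantum Darwinism [16]. From (16),

$$\tfrac12\xi_C\ \le\ -\ln\inf_sQ_s\ \le\ \xi_*\ \le\ \xi_C,\qquad -\ln F(a,b)\le\xi_* .$$

This has three consequences.

First, the fidelity does not give the true rate. For $a=|+\rangle\langle+|$ and $b=\mathrm{diag}(3/4,1/4)$,

$$F=\frac1{\sqrt2},\qquad e^{-\xi_*}=\frac{\sqrt5}4,\qquad e^{-\xi_C}=\frac12 .$$

So (17) can improve exponentially on (2).

Second, a record typically becomes readable faster than it becomes readable without disturbance. For distinct full-rank states, $\xi_*=\xi_C$ iff $a$ and $b$ commute. Indeed, the infimum defining $\xi_*$ is then attained at some $0<s<1$, and $\|X\|_1=\mathrm{Tr}X$ holds only for $X\ge0$.

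Third, strong independence is irrelevant for exact objectivity but matters for the rate. Among all conditional states with given reductions, product states give the fastest decay of the overlap and pure states the slowest. For commuting reductions the two exponents differ by exactly a factor of two.

## VII. Case study: Spin-spin model

Consider the model of [3, 5], with $H=\frac12\sigma_z\otimes\sum_lg_l\sigma_z^{(l)}$. The environmental spins start in a product state. Each has eigenvalues $\lambda\in(0,1)$ and $\mu=1-\lambda$, and a Bloch vector at polar angle $\vartheta$. The couplings $g_l$ are arbitrary, so the spins are not identical.

At time $t$, the leading eigenvectors of the two conditional states of spin $l$ have squared overlap $1-x_l$, where $x_l=\sin^2\vartheta\,\sin^2(g_lt)$. Put $L=\ln(\lambda/\mu)$. The $2\times2$ identity $\|X\|_1^2=\|X\|_2^2+2|\det X|$ gives

$$\|\varrho_+^s\varrho_-^{1-s}\|_1^2=1-x_l+4\lambda\mu x_l\cosh^2\!\big((s-\tfrac12)L\big). \tag{22}$$

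The minimum is at $s=1/2$, where (22) equals the squared fidelity $F_l^2$.

For a macrofraction of $n\ge2$ spins, let $F_{\rm mac}=\prod_lF_l$ and $\eta=1/(2\sqrt n)$. Since $\cosh w\le e^{w^2/2}$, equation (22) gives $Q_{1/2\pm\eta}\le e^{L^2/8}F_{\rm mac}$. The left inequality of (15) then yields

$$2^{-m/2}K(2^m)\le e^{L^2/8}F_{\rm mac}\,2^{-\eta|m|}.$$

Now use the right inequality of (15) at $s=1/2$. For a suitable $M=O(\sqrt n\ln n)$, the terms with $|m|>M$ contribute at most $F_{\rm mac}/2$ in total. In each remaining term, $2^{-m/2}K(2^m)\le2^{M/2}K(1)$. Hence

$$K(1)\ge e^{-c\sqrt n\ln n}F_{\rm mac},$$

with $c$ depending only on $\lambda$. For $N$ macrofractions of $n$ spins each, Theorem 4 gives

$$\tfrac12\max\Big\{|c_{+-}\Gamma_{+-}|,\ \min(p_+,p_-)\,e^{-c\sqrt n\ln n}\max_kF_{\rm mac}^k\Big\}\le\Delta\le|c_{+-}\Gamma_{+-}|+2\sqrt{p_+p_-}\sum_kF^k_{\rm mac}.$$

In this model the fidelity is therefore the correct measure up to a subexponential factor, uniformly in time and in the couplings.

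The Chernoff coefficient of a single spin is $q_l=1-x_l+2\sqrt{\lambda\mu}\,x_l$, and

$$F_l^2-q_l^2=x_l(1-x_l)\big(1-2\sqrt{\lambda\mu}\big)^2.$$

Whenever $0<x_l<1$ and $\lambda\neq1/2$, a spin thus contributes strictly less to the approach to SBS than to the readability of the record.

## VIII. Conclusions

I have given a quantitative form of the generalized SBS theorem. The failure of objectivity in any state is determined, up to constants independent of the environment dimensions, by its pointer coherence and the pairwise overlaps (5). For identical cells this leads to the exact exponent (20), both with and without strong independence.

Some questions remain open. For $d\ge3$, I have not shown whether (2) holds with its original constant. For mixed, correlated fragments the exponent is a single-cell variational expression, with closed forms only in the two extreme cases of (16). Finally, the errors here are measured in trace norm, and approximate versions of the entropic conditions of strong quantum Darwinism [4] are not treated.
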